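# Generalized Spatially-Coupled Parallel Concatenated Codes With Any Recursive Component Code: Universality and the Exact Gap to Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized spatially-coupled parallel concatenated codes (GSC-PCCs) repeat information bits $q$ times before coupled turbo encoding. Qiu *et al.* proved that the rate-$R$ ensemble with 2-state component codes achieves a fraction $1-\frac{R}{R+q}$ of the capacity of the binary erasure channel (BEC). They conjectured that other component codes also achieve capacity. We prove the conjecture for every recursive rate-$1/2$ component code and extend it to all binary-input memoryless symmetric (BMS) channels. On the BEC, the 2-state code has the smallest potential threshold of all these codes for every $q\ge2$. Once $q$ exceeds an absolute constant, each of them achieves a fraction $\frac{q}{q+1}$ of the capacity of every BMS channel under belief propagation (BP). We determine the gap to capacity up to $O(q^{-2})$, with a converse that holds for every decoder. Spreading the surviving parity bits evenly reduces the gap from $\Theta(1/q)$ to $e^{-\Theta(q)}$, which is the best order over all puncturing patterns. Finally, we characterize the component codes of arbitrary rate that achieve capacity.

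## I. Introduction

Turbo codes [2] and low-density parity-check (LDPC) codes [3] owe their success to iterative decoding, whose threshold is generally worse than that of maximum-a-posteriori (MAP) decoding. Spatial coupling removes this loss for regular LDPC codes on the BEC [4] and makes them universally capacity-achieving on BMS channels [5]. Proofs of this threshold saturation by potential functions were given in [6], [7]. Recently, Kasai [8] showed that coupled MacKay–Neal codes achieve capacity on BMS channels with fixed degrees.

Less is known for codes with trellis constraints. Moloudi *et al.* [9] proved threshold saturation for coupled turbo-like codes on the BEC. They noted that other channels are difficult because the component transfer functions have no closed form, and thresholds on such channels have been estimated numerically [10]. Qiu *et al.* [1] introduced GSC-PCCs and proved the fraction $1-\frac{R}{R+q}$ from the explicit transfer function of the $(1,1/3)$ code. They left other component codes as a conjecture. The recent survey [11] still records the capacity result for GSC-PCCs only on the BEC.

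In this paper, we avoid computing transfer functions. We bound the information carried by a surviving parity bit directly from the impulse response of the encoder. Our contributions are the following.

- We prove threshold saturation for GSC-PCCs on BMS channels (Theorem 1).
- On the BEC, every recursive rate-$1/2$ component code reaches the potential threshold of the 2-state code, and hence a fraction $1-\frac{R}{R+2q-2}$ of capacity (Theorem 2).
- On BMS channels, the fraction $\frac{q}{q+1}$ is achieved for all $q\ge q_0$. Neither $q_0$ nor the coupling memory depends on the channel, the rate or the component code (Theorem 3).
- We find the exact coefficient of $1/q$ in the gap (Theorem 4), the best order of the gap over all puncturing patterns (Theorem 5), and all component codes of any rate that achieve capacity (Theorem 6).

The proof of Theorem 1 adapts the one-sided chain and the potential method of [6], [7]. The comparison with erasure channels is the information-percolation argument of [12], [13]. The converses use Gallager's observation that short parity checks cost rate [3], [14].

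## II. Generalized Spatially-Coupled Parallel Concatenated Codes

### A. Component Codes

Except in Theorem 6, the component code is systematic with generator $(1,G)$, where
$$G(D)=\frac{A(D)}{B(D)}=\sum_{k\ge0}g_kD^k .$$
Here $A,B\in\mathbb F_2[D]$ are coprime, $B(0)=1$, and $\nu=\max(\deg A,\deg B)$. The code is *recursive*, meaning that $B\ne1$. Hence $g_k=1$ for infinitely many indices $k_0<k_1<\cdots$.

Let $P$ be the least positive integer with $B\mid 1+D^P$. For $j\ge1$, let $w_j$ be the Hamming weight of the polynomial $(1+D^{jP})G$. For the 2-state code $G=1/(1+D)$, we have $w_j=j$. We need two facts.

1) Any $\nu$ consecutive coefficients $g_k$ with $k\ge1$ include a one. Otherwise $BG=A$ would force all later coefficients to vanish.

2) We have $j\le w_j\le jP+\nu$. The sequence $(g_k)$ is eventually $P$-periodic, so it is eventually one on at least $j$ residue classes modulo $jP$. Each such class contributes a term to $(1+D^{jP})G$. The upper bound follows from the degree.

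### B. Encoding and Puncturing

We use the ensemble of [1] with repetition ratio $\lambda=1/q$, and write $d=2q$. There are $L$ blocks of $K$ information bits. Each bit has $q$ copies for the upper encoders and $q$ for the lower encoders. The copies from block $i$ are split evenly and at random among times $i,\dots,i+m$, where $m$ is the coupling memory. Every encoder input is randomly interleaved, and blocks outside $1,\dots,L$ are zero.

Each information bit is transmitted once, together with a fraction $\rho\in(0,1]$ of the parity bits. Unless stated otherwise, puncturing is *random*, so that parity bits survive independently. As $L\to\infty$, the rate tends to
$$R=\frac1{1+d\rho}.$$
With the 2-state code, the ensemble is a variant of coupled repeat-accumulate codes [16].

## III. Density Evolution Analysis on BMS Channels

### A. Channels

We recall standard facts from [15, Ch. 4] and [7, Sec. II]. A BMS channel $\mathsf a$ is a mixture of binary symmetric channels (BSCs) with crossover probability $(1-\theta)/2$, where the reliability $\theta\in[0,1]$ is known to the receiver. Put
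$$M_j(\mathsf a)=\mathbb E\,\theta^{2j},\qquad \mu(\mathsf a)=1-M_1(\mathsf a),\qquad Z(\mathsf a)=\mathbb E\sqrt{1-\theta^2}.$$
Thus $\mu(\mathsf a)$ is the minimum mean-square error (MMSE) of a uniform $\pm1$ input. The capacity and the entropy satisfy
$$C(\mathsf a)=1-H(\mathsf a)=\sum_{j\ge1}\gamma_jM_j(\mathsf a),\qquad \gamma_j=\frac1{2j(2j-1)\ln2},\qquad\sum_j\gamma_j=1.$$

We write $*$ and $\boxplus$ for variable-node and check-node combining. The functional $Z$ is multiplicative under $*$, and each $M_j$ is multiplicative under $\boxplus$. The duality rule gives
$$\langle\mathsf a,\mathsf b\rangle\triangleq H(\mathsf a*\mathsf b)=\sum_j\gamma_j(1-M_j(\mathsf a))(1-M_j(\mathsf b)),\tag{1}$$
$$H(\mathsf a)-\langle\mathsf a,\mathsf b\rangle=C(\mathsf b)-C(\mathsf a\boxplus\mathsf b)=\sum_j\gamma_j(1-M_j(\mathsf a))M_j(\mathsf b).\tag{2}$$
We extend $\langle\cdot,\cdot\rangle$ bilinearly. Every BMS channel satisfies
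$$Z^2\le\mu\le H\le Z,\qquad C\le M_1\le C\ln4,\qquad H\le\mu\ln(e/\mu).\tag{3}$$
For the last bound, Jensen's inequality gives $H\le\mu\sum_{i\ge0}(1-\mu)^i\sum_{j>i}\gamma_j$, and $\sum_{j>i}\gamma_j\le1/i$ for $i\ge1$.

We write $\mathsf a\preceq\mathsf a'$ if $\mathsf a'$ is degraded with respect to $\mathsf a$. Then $M_j(\mathsf a)\ge M_j(\mathsf a')$ for all $j$. By (1), $\langle\mathsf a'-\mathsf a,\mathsf b\rangle$ is then nonnegative, and it does not decrease when $\mathsf b$ is degraded. Convergence of channels means convergence of all moments. Monotone sequences converge, the order is closed, and mixing and combining are continuous and monotone.

The transmission channel is $\mathsf c$. We abbreviate $C=C(\mathsf c)$, $h=1-C$, $\mu_{\mathsf c}=\mu(\mathsf c)$ and $\sigma=d\rho C$, so that
$$C/R=1+\sigma-h.\tag{4}$$

**Lemma 1** (cf. [12], [13])**.** Let finitely many bits, with any joint law, be observed through independent BMS channels. Replacing one channel $\mathsf b$ by a BEC with erasure probability $\mu(\mathsf b)$ does not increase the MMSE of any bit $V$.

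*Proof:* Use $\pm1$ values and condition on the other observations. Let the bit $b$ sent through $\mathsf b$ have mean $t$, and write $\mathbb E[V|b]=\alpha+\beta b$. Revealing $b$ reduces the MMSE by $\beta^2(1-t^2)$. An observation of reliability $\theta$ reduces it by
$$\beta^2\frac{\theta^2(1-t^2)^2}{1-t^2\theta^2}\le\theta^2\beta^2(1-t^2).$$
Averaging over $\theta$ proves the claim. ∎

### B. Transfer Function

Let $(s_t)_{t\in\mathbb Z}$ be independent uniform bits, and put $u=Bs$ and $v=As$. This is the stationary trellis with inputs $u_t$, parity bits $v_t$ and states $S_t=(s_{t-1},\dots,s_{t-\nu})$. Each $u_t$ is uniform and independent of $s_{<t}$.

Let $X_t$ observe $u_t$ through $\mathsf a$. Let $Y_t$ observe $v_t$ through $\mathsf c$ if position $t$ survives, and be blank otherwise. The puncturing pattern may be any independent stationary process. All information quantities are conditioned on it.

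Let $f_N(\mathsf a)$ be the extrinsic BMS channel of $u_0$ given the observations in $[-N,N]$, and let $f=\lim_Nf_N$. These maps are monotone, and $f_N$ is continuous. Suppose that $\mathsf a_n$ improves monotonically to $\mathsf a$. Then $M_j(f_N(\mathsf a_n))$ is nondecreasing in both $N$ and $n$, so the limits commute and
$$f(\mathsf a_n)\to f(\mathsf a),\qquad f_n(\mathsf a_n)\to f(\mathsf a).\tag{5}$$

Define $\Psi(\mathsf a)=\lim_n\frac1nH(u_1^n,v_1^n\mid X_1^n,Y_1^n)$. Revealing the initial state changes this entropy by at most $\nu$ bits. The chain rule over the inputs therefore shows that the limit exists and that
$$\Psi(\mathsf a)=H(u_0\mid s_{<0},X_{\ge0},Y_{\ge0}).\tag{6}$$
The chain rule over the parity observations gives
$$\Psi(\mathsf a)=H(\mathsf a)-J(\mathsf a),\qquad J(\mathsf a)\triangleq I(v_0;Y_0\mid X_{\le0},Y_{<0}).\tag{7}$$
The next lemma is a one-sided form of the area theorem [17].

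**Lemma 2.** If $\mathsf a\preceq\mathsf a'$, then $\Psi(\mathsf a')-\Psi(\mathsf a)\ge\langle\mathsf a'-\mathsf a,f(\mathsf a)\rangle$.

*Proof:* Change the $n$ input channels one at a time. At position $t$, split the entropy into that of $u_t$ and that of the remaining bits given $u_t$. Only the first part changes. It increases by $\langle\mathsf a'-\mathsf a,\mathsf e_t\rangle$, where the current extrinsic channel $\mathsf e_t$ satisfies $f(\mathsf a)\preceq\mathsf e_t$. Sum over $t$, divide by $n$, and let $n\to\infty$. ∎

### C. Density Evolution

Starting from useless channels $\mathsf x_t$, density evolution (DE) repeats the updates
$$\bar{\mathsf x}_i=\frac1{m+1}\sum_{j=0}^m\mathsf x_{i+j},\quad \mathsf a_i=\mathsf c*\bar{\mathsf x}_i^{*(d-1)},\quad \bar{\mathsf a}_t=\frac1{m+1}\sum_{j=0}^m\mathsf a_{t-j},\quad \mathsf x_t\leftarrow f(\bar{\mathsf a}_t),\tag{8}$$
except that $\mathsf a_i$ is perfect for $i\notin\{1,\dots,L\}$. On the BEC, this is the recursion of [1].

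**Definition 1.** The ensemble *decodes* $\mathsf c$ with memory $m$ if, for every $L$, all $H(\mathsf a_i)$ tend to zero under (8). It decodes $\mathsf c$ if this holds for some $m$.

For a fixed trellis window $N$ and a fixed number of iterations, the computation graph is a tree with probability tending to one as $K\to\infty$. The messages then follow (8) with $f_N$ in place of $f$ [15, Ch. 6]. By (5), Definition 1 implies that any positive target bit error probability is met for all large $K$, with a window and an iteration count independent of $K$.

## IV. Threshold Saturation and Capacity-Achieving

### A. Threshold Saturation

For a BMS channel $\mathsf x$, put $\mathsf a=\mathsf c*\mathsf x^{*(d-1)}$ and define the potential
$$U(\mathsf x)=\Big(1-\frac1d\Big)\langle\mathsf a,\mathsf x\rangle-\Psi(\mathsf a).\tag{9}$$
On the BEC with erasure probability $\epsilon$, this is $\epsilon$ times the potential of [1].

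**Definition 2.** The channel $\mathsf x$ is *stalled* if $\mathsf a$ is not perfect and $\mathsf x\preceq f(\mathsf a)$.

**Theorem 1.** The ensemble decodes $\mathsf c$ with memory $m$ if every stalled $\mathsf x$ satisfies $U(\mathsf x)>H(\mathsf a)/(m+1)$. If $\mathsf c$ is a BEC, it suffices to check erasure channels $\mathsf x$.

*Proof:* See Appendix A. ∎

Uncoupled DE never improves on a stalled channel. Hence a positive energy gap in the sense of [7] suffices for decoding.

### B. Achieving Capacity

The following bound replaces the explicit transfer function used in [1].

**Proposition 1.** For every recursive $G$ and all BMS channels $\mathsf a$ and $\mathsf c$ with $C>0$, random puncturing gives
$$J(\mathsf a)\ge\rho C\,\frac{\mu}{\mu+\pi(1-\mu)},\qquad \mu=\mu(\mathsf a),\quad\pi=\rho M_1(\mathsf c).\tag{10}$$

*Proof:* Let $\mathsf s$ be the BMS channel from $v_0$ to $(X_{\le0},Y_{<0})$. By (2) and $M_j\le M_1$, we have $J(\mathsf a)\ge\rho C\mu(\mathsf s)$. Apply Lemma 1 in finite windows. To bound $\mu(\mathsf s)$ from below, we may then assume that inputs are erased with probability $\mu$, that parity bits are erased with probability $1-\pi$, and that the other observations are exact.

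For $n\ge0$, let $E_n$ be the event that

- the inputs at $-k_0,\dots,-k_{n-1}$ are not erased,
- the input at $-k_n$ is erased, and
- the parity bits at $k_0-k_n,\dots,k_{n-1}-k_n$ are erased.

These events are disjoint, and $\Pr(E_n)=\mu(1-\mu)^n(1-\pi)^n$. Adding $D^{-k_n}/B$ to $s$ preserves its law and flips only the input $u_{-k_n}$. On $E_n$, this flips $v_0$ and changes none of $(X_{\le0},Y_{<0})$. Hence $v_0$ is uniform given the observations, and $\mu(\mathsf s)\ge\sum_n\Pr(E_n)$. Summing the series gives (10). ∎

For erasure channels and the 2-state code, (10) is an equality, as comparison with [1, App. A] shows. On the BEC, that code therefore has the pointwise smallest potential of all recursive codes.

**Theorem 2.** Let $q\ge2$, and let $\epsilon_q$ be the potential threshold of the rate-$R$ ensemble with 2-state component codes. With any recursive component code, the rate-$R$ ensemble decodes the BEC for every erasure probability $\epsilon<\epsilon_q$. Moreover,
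$$\epsilon_q\ge(1-R)\Big(1-\frac R{R+2q-2}\Big).$$

**Theorem 3.** There is an absolute constant $q_0$ with the following property. For all $q\ge q_0$, all $m\ge q^3$ and every recursive component code, the rate-$R$ ensemble decodes, with memory $m$, every BMS channel satisfying
$$R\le\frac q{q+1}\,C.$$

*Proof of Theorems 2 and 3:* See Appendix C. ∎

**Corollary 1.** GSC-PCCs with any recursive component code universally achieve capacity on BMS channels under BP decoding as $q\to\infty$. The component code may vary arbitrarily with $q$.

### C. The Exact Gap to Capacity

From now on, fix $G$ and a channel with $0<C<1$. Let $R_{\rm BP}(q)$ be the supremum of the rates at which the ensemble decodes $\mathsf c$. Let $R_{\rm MAP}(q)$ be the supremum of the rates at which, for some $m$ and all $L$, the bit-MAP error probability vanishes as $K\to\infty$. Define
$$\Gamma=\sum_{j\ge1}C\big(\mathsf c^{\boxplus(w_j+2)}\big).$$
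The series converges because $w_j\ge j$.

**Theorem 4.** Both $R_{\rm BP}(q)$ and $R_{\rm MAP}(q)$ equal
$$C-\frac{(1-C)^2\,\Gamma}{2C\,q}+O(q^{-2}).$$
The upper bound holds for every choice of interleavers. The implied constant depends on $G$ and is uniform over channels whose capacity lies in a compact subset of $(0,1)$.

*Proof:* See Appendix D. ∎

Since $w_j\ge j$, the 2-state code has the largest $\Gamma$ on every BMS channel. Among channels of given capacity, check-node combining yields the least capacity for the BEC and the most for the BSC [18]. These two channels therefore minimize and maximize $\Gamma$, respectively.

**Example 1.** On the BEC, Theorem 4 shows that the erasure threshold is
$$1-R-\frac{(1-R)^2}{2q}\sum_jR^{w_j+1}+O(q^{-2}).$$
For the $(1,1/3)$ code, the leading term of the gap is $\frac{R^2(1-R)}{2q}$. For the $(1,5/7)$ code, $w_j=2j+2$ and the leading term is $\frac{R^5(1-R)}{2q(1+R)}$. At $R=1/2$ and $q=50$, these give thresholds $0.498750$ and $0.499896$. The values in [1, Table III] are $0.4987$ and $0.4998$.

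**Remark 1.** The bound of [1] does not extend to BMS channels with $h$ in place of $\epsilon$. It would read $R_{\rm BP}\ge Cq/(q+h)$, which requires $h\Gamma\le2C^2$. For the 2-state code on a BSC of reliability $\theta$, we have $\Gamma\ge\gamma_1\theta^6/(1-\theta^2)$, so $h\Gamma\to\infty$ as $\theta\to1$.

### D. Other Puncturing Patterns and Component Rates

The term $\Gamma$ comes from pairs of surviving parity bits that lie close together. We can exclude such pairs. For $\rho\le1/(4\nu)$, *spread puncturing* keeps the positions
$$\lfloor(j+\omega)/\rho\rfloor+\zeta_j,\qquad j\in\mathbb Z,$$
where $\omega$ is uniform on $[0,1)$, each $\zeta_j$ is uniform on $\{0,\dots,\nu-1\}$, and all are independent. This pattern is stationary with density $\rho$.

**Theorem 5.** For all sufficiently large $q$, the ensemble with spread puncturing decodes $\mathsf c$ whenever
$$R\le C\big(1-e^{-C(1-C)^2q/(2\nu)}\big).$$
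Conversely, $C-R_{\rm MAP}(q)\ge e^{-O(q)}$, uniformly over all puncturing patterns and interleavers.

**Theorem 6.** Let the component code have generator $(I,G)$, where $G$ is an $\ell\times r$ matrix of causal rational functions, and let puncturing be random. If every row and every column of $G$ has a non-polynomial entry, then $R_{\rm BP}(q)\ge C-O(1/q)$. Otherwise, no decoder attains vanishing bit error probability at rates approaching $C$.

*Proof of Theorems 5 and 6:* See Appendix E. ∎

In particular, a rate-$1/2$ component code achieves capacity if and only if it is recursive.

## V. Conclusions

We settled the conjecture of [1], extended it to BMS channels, and determined the gap to capacity. The gap has order $1/q$ under random puncturing, with the same leading coefficient for BP and MAP decoding. It is exponentially small under spread puncturing.

As in [1], the results concern bit error probability. Our proof gives a large $q_0$, which we have not optimized. On channels other than the BEC, we have shown that the 2-state code is the worst only to first order in $1/q$. Whether it is the worst for each finite $q$ remains open.

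## Appendix A: Proof of Theorem 1

Run (8) with $L=\infty$. Its iterates are degraded with respect to those of every finite chain. They improve with each iteration and degrade as the spatial index increases. By (5), they converge to a fixed point of (8) with the same spatial monotonicity.

Let $\mathsf x$ and $\mathsf a=\mathsf c*\mathsf x^{*(d-1)}$ be the limits of this fixed point as the spatial index tends to infinity. Since $\mathsf x_t=f(\bar{\mathsf a}_t)\preceq f(\mathsf a)$, we have $\mathsf x\preceq f(\mathsf a)$. If decoding fails, then $\mathsf a$ is not perfect, so $\mathsf x$ is stalled. On the BEC, it is also an erasure channel.

Write $\Delta\mathsf a_i=\mathsf a_{i+1}-\mathsf a_i$, and similarly for the other sequences. Lemma 2 and a rearrangement of nonnegative terms give
$$\Psi(\mathsf a)\ge\sum_{t\ge0}\langle\Delta\bar{\mathsf a}_t,\mathsf x_t\rangle=\sum_{i\ge0}\langle\Delta\mathsf a_i,\bar{\mathsf x}_i\rangle.\tag{11}$$
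For $i\ge1$, factoring the difference of powers gives
$$\langle\Delta\mathsf a_i,\bar{\mathsf x}_i\rangle=\sum_{k=0}^{d-2}\big\langle\mathsf c*\bar{\mathsf x}_{i+1}^{*k}*\bar{\mathsf x}_i^{*(d-1-k)},\Delta\bar{\mathsf x}_i\big\rangle\ge(d-1)\langle\mathsf a_i,\Delta\bar{\mathsf x}_i\rangle.$$
The inequality between the outer terms also holds for $i=0$, because $\mathsf a_0$ is perfect.

Next, $\Delta\bar{\mathsf x}_i=(\mathsf x_{i+m+1}-\mathsf x_i)/(m+1)$. Hence (1) gives
$$\langle\Delta\mathsf a_i,\Delta\bar{\mathsf x}_i\rangle\le\frac{H(\mathsf a_{i+1})-H(\mathsf a_i)}{m+1}.$$
Telescoping and using (11), we obtain
$$\langle\mathsf a,\mathsf x\rangle=\sum_{i\ge0}\big(\langle\Delta\mathsf a_i,\bar{\mathsf x}_i\rangle+\langle\mathsf a_i,\Delta\bar{\mathsf x}_i\rangle+\langle\Delta\mathsf a_i,\Delta\bar{\mathsf x}_i\rangle\big)\le\frac d{d-1}\Psi(\mathsf a)+\frac{H(\mathsf a)}{m+1}.$$
Thus $U(\mathsf x)\le H(\mathsf a)/(m+1)$, contrary to the hypothesis. ∎

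## Appendix B: Bounds on the Potential

Let $q\ge2$. Given $\mathsf x$, put
$$\mathsf a=\mathsf c*\mathsf x^{*(d-1)},\quad\mu=\mu(\mathsf a),\quad\tau=M_1(\mathsf x^{*q}),\quad T=dH(\mathsf a)-(d-1)\langle\mathsf a,\mathsf x\rangle\ge0.$$
By (7) and (9),
$$dU(\mathsf x)=dJ(\mathsf a)-T.\tag{12}$$

**Lemma 3.** Let $0<p\le1$. Suppose that for every BMS channel $\mathsf b$ and every integer $N\ge1$,
$$\Psi(\mathsf b)\le z\big(e^{N^2z}-1+e^{1-pN}\big),\qquad z=Z(\mathsf b).\tag{13}$$
Then every stalled $\mathsf x$ has $\ln(e/\mu)=O(\ln(e/p))$, with an absolute implied constant. Under random puncturing, (13) holds with $p=\rho C/2$.

*Proof:* We first verify (13). Let a uniform word of a linear code be sent through independent BMS channels with Bhattacharyya parameters $Z_i$. The channel from a nonconstant coordinate $c_0$ to all outputs satisfies the union bound
$$H\le Z\le\sum_{c:\,c_0=1}\ \prod_{i:\,c_i=1}Z_i .$$
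This follows from subadditivity of the square root.

Choose parity positions $\mathcal T\subset[0,\infty)$ that, given $s_{<0}$, involve at most $N^2$ inputs besides $u_0$. In (6), keep only the observations of these parity bits, of these inputs, and of $u_0$. Separating the word whose only nonzero input is $u_0$ from the others gives
$$\Psi(\mathsf b)\le z\big((1+z)^{N^2}-1+\mathbb E\,Z(\mathsf c)^{Q}\big),\tag{14}$$
where $Q$ counts the survivors $t\in\mathcal T$ with $g_t=1$.

Take $\mathcal T=\{k_0,\dots,k_{N-1}\}$, which involves at most $N(N-1)/2$ other inputs. By (3), $1-Z(\mathsf c)\ge C/2$. Thus $\mathbb E\,Z(\mathsf c)^Q\le(1-\rho C/2)^N$, which proves (13).

Now assume (13). Taking $N=\lceil z^{-1/8}\rceil$ and using $e^{-y}\le720y^{-6}$ yields
$$\Psi(\mathsf b)=O\big(p^{-6}Z(\mathsf b)^{7/4}\big).$$
Let $\mathsf x$ be stalled, and now put $z=Z(\mathsf a)>0$. Let $\mathsf a'$ be $\mathsf a$ followed by an erasure with probability $z$, so that $Z(\mathsf a')\le2z$. By Lemma 2 and $\mathsf x\preceq f(\mathsf a)$,
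$$z(H(\mathsf x)-z)\le\langle\mathsf a'-\mathsf a,\mathsf x\rangle\le\Psi(\mathsf a').$$
Hence $H(\mathsf x)=O(p^{-6}z^{3/4})$. Since $d\ge4$,
$$z\le Z(\mathsf x)^3\le H(\mathsf x)^{3/2}=O(p^{-9}z^{9/8}).$$
Therefore $1/z=O(p^{-72})$, and $\mu\ge z^2$ finishes the proof. ∎

**Lemma 4.** For every $\mathsf x$ with $\mu>0$,
$$T\le2\mu\ln^2(e/\mu),\tag{15}$$
$$h-T\ge\mu_{\mathsf c}^2\tau^2/8,\qquad\mu\ge\mu_{\mathsf c}(1-2\tau),\qquad h-H(\mathsf a)\le2\tau.\tag{16}$$

*Proof:* By (2), $T\le H(\mathsf a)(1+(d-1)M_1(\mathsf x))$. By (3),
$$\mu\le Z(\mathsf x)^{d-1}\le e^{-(d-1)M_1(\mathsf x)/2}.$$
These bounds and $H(\mathsf a)\le\mu\ln(e/\mu)$ give (15).

Put $h_k=H(\mathsf c*\mathsf x^{*k})$. By (2), $h_k-h_{k+1}$ is nonincreasing in $k$. Hence
$$h-H(\mathsf a)\le h_0-h_d\le2(h_0-h_q)\le2\tau.$$
Lemma 1 gives $\mu\ge\mu(\mathsf c*\mathsf x^{*q}*\mathsf x^{*q})\ge\mu_{\mathsf c}(1-\tau)^2$. This proves the last two claims in (16).

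For the first claim, note that $T=h_d+d(h_{d-1}-h_d)\le2h_q-h_d$. Let $O,O_1,O_2$ observe one uniform $\pm1$ bit independently through $\mathsf c,\mathsf x^{*q},\mathsf x^{*q}$. Then
$$h-T\ge h_0-2h_q+h_{2q}=I(O_1;O_2\mid O).$$
Let $t,t_1,t_2$ be the posterior means of the bit given each observation separately. Use the product of the unconditional laws of $O_1$ and $O_2$ as reference measure. Given $O$, their joint density and the product of their marginal densities are
$$\alpha=1+t(t_1+t_2)+t_1t_2,\qquad\beta=(1+tt_1)(1+tt_2).$$
Both lie in $[0,4]$, where $\alpha\ln(\alpha/\beta)-\alpha+\beta\ge(\alpha-\beta)^2/8$. Also $\alpha-\beta=(1-t^2)t_1t_2$. The mutual information is therefore at least $\mathbb E(1-t^2)^2\,\tau^2/8\ge\mu_{\mathsf c}^2\tau^2/8$ in nats, and hence in bits. ∎

**Lemma 5.** Fix $\kappa\ge1$. Suppose that $\sigma\ge h$, that (13) holds with $p\ge d^{-2}$, and that for all $\mathsf a$,
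$$J(\mathsf a)\ge\rho C\frac{\mu(\mathsf a)}{\mu(\mathsf a)+\kappa\rho C}.\tag{17}$$
Then every stalled $\mathsf x$ satisfies
$$dU(\mathsf x)\ge\frac{\mu}{\mu+\kappa\rho C}\Big[(1-\xi)(\sigma-T)-\frac{\kappa T^2}{d\mu}\Big],\qquad\xi\triangleq\frac{\kappa T}{d\mu}=O\Big(\frac{\kappa\ln^2d}d\Big).\tag{18}$$
If $d$ is large in terms of $\kappa$ alone, then each stalled $\mathsf x$ satisfies
$$U(\mathsf x)\ge\frac\mu{2d^2}\qquad\text{or}\qquad\mu_{\mathsf c}\tau\le30\sqrt{\kappa/d}.\tag{19}$$

*Proof:* Substituting (17) in (12) gives the inequality in (18). The estimate of $\xi$ follows from (15) and Lemma 3. Take $d$ large enough that $\xi\le1/2$. By (15),
$$T^2/\mu\le4\mu\ln^4(e/\mu)\le1024e^{-3}<51.\tag{20}$$
If $h-T\ge104\kappa/d$, the bracket in (18) is at least $\kappa/d$. Since $\mu+\kappa\rho C\le2\kappa$, the first alternative holds. Otherwise, (16) gives the second. ∎

For fixed $\kappa$, fixed $h>0$ and large $d$, the second alternative and (16) imply $\mu\ge\mu_{\mathsf c}/2$. In the first alternative, Lemma 3 bounds $U$ away from zero. By Theorem 1, decoding then follows from the hypotheses of Lemma 5 together with
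$$\inf\{U(\mathsf x):\ \mu\ge\mu_{\mathsf c}/2\}>0.\tag{21}$$

## Appendix C: Proofs of Theorems 2 and 3

*Proof of Theorem 2:* Let $\mathsf x$ have erasure probability $x$, and put $a=\epsilon x^{d-1}$ and $\pi=\rho(1-\epsilon)$. Proposition 1 gives
$$U(\mathsf x)\ge\Big(1-\frac1d\Big)ax-\frac{a^2(1-\pi)}{a(1-\pi)+\pi}.$$
For $\epsilon>0$, the right side is positive on $(0,1]$ exactly when $\pi>\beta\epsilon(1-\pi)$, where
$$\beta=\max_{0\le x\le1}x^{d-2}\Big(\frac d{d-1}-x\Big)=\frac d{(d-1)^2}\Big(1-\frac1{(d-1)^2}\Big)^{d-2}.$$
This is the quadratic condition of [1, App. A], and it is equivalent to $\epsilon<\epsilon_q$. By Lemma 3, stalled values of $x$ are bounded away from zero. Hence $U$ has a positive lower bound on them, and Theorem 1 applies.

Put $n=d-1$. Bernoulli's inequality gives $(1-n^{-2})^{-(n-1)}\ge\frac{n+2}{n+1}$, so
$$d\beta\le\frac{(n+1)^3}{n^2(n+2)}\le1+\frac1{d-2}.$$
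Since $d\pi=(1-\epsilon)(1-R)/R$, the condition holds whenever $\epsilon\,(1+\frac R{d-2})<1-R$. ∎

*Proof of Theorem 3:* By (4), the hypothesis says that $\sigma\ge h+2/d$. Hence $p=\sigma/(2d)\ge d^{-2}$. By (3) and (10), Lemma 5 applies with $\kappa=\ln4$. All estimates below are uniform in $G$, $\mathsf c$ and $R$.

Consider a stalled $\mathsf x$ in the second alternative of (19). By (3) and (16),
$$T^2\le h^2\le\mu_{\mathsf c}\le\mu+O(d^{-1/2}).$$
If $\mu\ge d^{-1/4}$, this gives $T^2/\mu\le1+o(1)$. If $\mu<d^{-1/4}$, then (20) gives $T^2/\mu=o(1)$. Since $\sigma-T\ge2/d$, the bracket in (18) is at least
$$\frac{2-\ln4-o(1)}d\ge\frac1{2d}.$$

Thus $U(\mathsf x)\ge\mu/(6d^2)$ in both alternatives. On the other hand, (3) and Lemma 3 give $H(\mathsf a)=O(\mu\ln d)$. Theorem 1 therefore applies for all $m\ge q^3$ once $q$ exceeds an absolute constant. ∎

## Appendix D: Proof of Theorem 4

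Implied constants depend only on $G$ and on positive lower bounds for $C$ and $h$. Recall that $\mu_{\mathsf c}\ge h^2$.

### Achievability

Define $\Gamma(\mathsf a)=\sum_jC(\mathsf c^{\boxplus2}\boxplus\mathsf a^{\boxplus w_j})$, so that $\Gamma(\mathsf c)=\Gamma$. We first show that, for $\mu\ge\mu_{\mathsf c}/2$,
$$J(\mathsf a)\ge\rho C-\rho^2\Gamma(\mathsf a)-O(\rho^3).\tag{22}$$

Condition on position $0$ surviving, and let $-t_1>-t_2$ be the two preceding survivors. Let $X$ denote all input observations. Those at positive times are independent of the variables in (7), so
$$J(\mathsf a)/\rho=C-\mathbb E\,I(Y_0;Y_{-t_1},X)-\mathbb E\,I(Y_0;Y_{\le-t_2}\mid Y_{-t_1},X).\tag{23}$$

Since $A$ and $B$ are coprime, a combination $\beta(D)v$ equals a finite sum of inputs exactly when $B\mid\beta$. Hence $v_0$, $v_{-t}$ and the inputs satisfy no finite linear relation unless $t=jP$. In that case, the only relation is one parity check on $v_0$, $v_{-t}$ and $w_j$ inputs. The first mutual information in (23) is therefore $C(\mathsf c^{\boxplus2}\boxplus\mathsf a^{\boxplus w_j})$ if $t_1=jP$, and zero otherwise. As $\Pr(t_1=t)\le\rho$, its mean is at most $\rho\Gamma(\mathsf a)$.

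For the last term, the Markov property of the states gives, for $a<b$,
$$I(v_{<a};v_{\ge b}\mid X)\le I(S_a;S_b,X_a^{b-1}).$$
The channel $\mathsf a$ is a degraded version of a BEC with erasure probability $\mathbb E(1-\theta)\ge\mu/2$. Replacing it by that BEC can only increase the right side. After $\nu$ consecutive erased inputs, the state is uniform and independent of the earlier states. Hence
$$I(v_{<a};v_{\ge b}\mid X)\le\nu\big(1-(\mu/2)^\nu\big)^{\lfloor(b-a)/\nu\rfloor}.$$

The last mutual information in (23) is at most each of
$$I(Y_0;Y_{\le-t_1}\mid X)\qquad\text{and}\qquad I(Y_0,Y_{-t_1};Y_{\le-t_2}\mid X).$$
One of the two gaps has length at least $t_2/2$, so this term is $O(\vartheta^{t_2})$ for a constant $\vartheta<1$. Since $\Pr(t_2=t)\le t\rho^2$, its mean is $O(\rho^2)$. This proves (22).

Next, $M_i(\mathsf c)\le M_i(\mathsf a)\le1-\mu$ for all $i$. The mean value theorem and (16) give
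$$\Gamma(\mathsf a)-\Gamma\le(h-H(\mathsf a))\sum_jw_j(1-\mu)^{w_j-1}=O(\tau).$$
Let $h\le\sigma\le1$, so that $\rho=\sigma/(dC)=O(1/d)$. By (12), (16) and (22),
$$dU(\mathsf x)\ge\sigma-h-\frac{\sigma^2\Gamma}{C^2d}+\frac{\mu_{\mathsf c}^2\tau^2}8-O(\tau/d)-O(d^{-2}).$$
Completing the square shows that the two terms containing $\tau$ sum to at least $-O(d^{-2})$. Thus (21) holds for
$$\sigma=h+\frac{h^2\Gamma}{C^2d}+\frac{b_0}{d^2},$$
with a large constant $b_0$ and all large $d$. Lemma 5 applies with $\kappa=\ln4$ and $p=\sigma/(2d)$. The ensemble therefore decodes $\mathsf c$, and (4) gives the lower bound on $R_{\rm BP}$.

### Converse

If the bit error probability vanishes, Fano's inequality shows that the channel outputs carry $KL(1-o(1))$ bits of information. Expand this information by the chain rule. Take the systematic outputs first, and then the surviving parity outputs of each trellis in time order. Each output contributes at most $C$.

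Suppose that a parity bit is the sum of at most $w$ code bits that occur earlier in this order. If it is identically zero, it contributes nothing. Otherwise it is uniform, and the earlier outputs provide an observation of it at least as good as $\mathsf c^{\boxplus w}$. By (2), it contributes at most
$$C-C\big(\mathsf c^{\boxplus(w+1)}\big)\le C-C^{w+1},\tag{24}$$
where the last step is Jensen's inequality with weights $\gamma_j$.

If a survivor has an earlier survivor at distance $jP$, then (24) applies with $w=w_j+1$. Repeated or zero inputs only shorten the sum, so this holds for all interleavers.

There are $dK(L+m)$ parity positions. The immediately preceding survivor is at distance $t$ with probability $\rho(1-\rho)^{t-1}$. Letting $K\to\infty$ and then $L\to\infty$, we obtain
$$h\le\sigma-d\rho^2\sum_j(1-\rho)^{jP-1}C\big(\mathsf c^{\boxplus(w_j+2)}\big).$$
In particular, $\sigma\ge h$. If $\sigma\le1$, then $\rho=O(1/d)$ and the sum is $\Gamma-O(\rho)$. Hence
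$$\sigma\ge h+\frac{h^2\Gamma}{C^2d}-O(d^{-2}).$$
For $\sigma>1$ and large $d$, this inequality is immediate. Now (4) and $R_{\rm BP}\le R_{\rm MAP}$ finish the proof. ∎

## Appendix E: Proofs of Theorems 5 and 6

*Proof of Theorem 5:* Put $\delta=e^{-Ch^2q/(2\nu)}$. By (4), the rate condition implies $\sigma\ge h+\delta$.

Consecutive survivors are more than $1/\rho-\nu$ positions apart. By fact 1) of Section II-A, a survivor therefore depends on at least $\frac1{\rho\nu}-2\ge\frac1{2\rho\nu}$ inputs that come after the preceding survivor. In the erasure model of Proposition 1, erasing any one of them leaves this parity bit undetermined. Hence
$$J(\mathsf a)\ge\rho C\big(1-e^{-\mu/(2\rho\nu)}\big).\tag{25}$$
As $e^{-y}\le1/(1+y)$, this gives (17) with $\kappa=2\nu/C$.

In (14), take $\mathcal T=\{1,\dots,N\}$. At least $\rho N-2$ of the length-$\nu$ intervals from which survivors are chosen lie in $\mathcal T$. Given $\omega$, each independently selects a position with $g_t=1$ with probability at least $1/\nu$. Thus (13) holds with $p=\rho C/(2\nu)\ge h/(2\nu d)$, and Lemma 5 applies for large $d$.

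If $\mu\ge\mu_{\mathsf c}/2\ge h^2/2$, then (12), (16) and (25) give
$$dU(\mathsf x)\ge\sigma(1-\delta^{1/\sigma})-h.$$
The right side increases with $\sigma$. For large $q$ we have $h+\delta<1$, and its value at $\sigma=h+\delta$ is at least $(1-h-\delta)\delta>0$. This proves (21).

For the converse, consider any pattern that keeps $\rho M$ of the $M=dK(L+m)$ parity bits. Pair each survivor with the preceding survivor in the same trellis and the same residue class modulo $P$. All but $o(K)$ survivors have such a partner, and the distances sum to at most $PM$. Hence at least $\rho M/2-o(K)$ survivors have a partner within distance $2P/\rho$.

By (24) and $w_j\le jP+\nu$, reliable decoding requires
$$h\le\sigma\Big(1-\tfrac12C^{2P/\rho+\nu+1}\Big).$$
This gives $\sigma\ge h$, and so $1/\rho\le dC/h$. Therefore $\sigma-h\ge e^{-O(q)}$, and (4) proves the claim. ∎

*Proof of Theorem 6:* Write $G=A/B$, where $A$ is a polynomial matrix, $B$ is a scalar polynomial with $B(0)=1$, and all degrees are at most $\nu$. Take $s_t$ uniform in $\mathbb F_2^\ell$, $u=Bs$ and $v=sA$. Let $\rho'$ be the survival probability and put $\rho=\rho'r/\ell$, so that (4) still holds.

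Average $f$ over the $\ell$ inputs, and normalize $\Psi$ and $J$ per input bit. The chain rules (6) and (7) now also run over the bits within a trellis section. The proofs of Lemma 2 and Theorem 1 are unchanged. Appendix B needs nothing further from the encoder except (13) and (17).

Suppose that every row and every column has a non-polynomial entry. Let $h\le\sigma\le1$, so that $\rho'=\Theta(1/d)$.

For (13), fix an input and choose an output whose entry in that row is non-polynomial. Keep this output at times $1,\dots,\lfloor N/(2\ell)\rfloor$. These bits involve at most $N$ other inputs, and at least $\lfloor N/(2\ell\nu)\rfloor$ of them depend on the given input. Thus (14) gives (13) with $p=\rho'C/(4\ell\nu)$.

For (17), fix an output and choose an input whose entry in that column is non-polynomial. The support of this entry satisfies $k_n\le(n+1)\nu$. Define $E_n$ on this input as in Proposition 1, but require all earlier parity bits in sections $-k_n,\dots,0$ to be erased. With $\beta=(1-\rho')^{2r\nu}$, the MMSE of the output is at least
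$$\sum_{n\ge0}\mu(1-\mu)^n\beta^{n+1}=\frac\mu{\mu+1/\beta-1}.$$
Since $1/\beta-1=O(\rho)$, (17) holds with a constant $\kappa$.

For $\mu\ge\mu_{\mathsf c}/2$, equations (12), (16) and (17) now give $dU(\mathsf x)\ge\sigma-h-O(1/d)$. So (21) holds for some $\sigma=h+O(1/d)$, and $R_{\rm BP}(q)\ge C-O(1/q)$.

Conversely, suppose that a column is polynomial, with total weight $w$. Then (24) applies to a fraction $1/r$ of the survivors, so $h\le\sigma(1-C^w/r)$. By (4), $R$ is bounded away from $C$ uniformly in $q$.

Finally, suppose that a row is polynomial. With probability tending to $\ell^{-d}$, all copies of a given information bit enter through that input. Flipping such a bit changes a bounded number of code bits. Since $C<1$, the bit error probability stays bounded away from zero as $K\to\infty$, for every $q$ and every rate. ∎
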